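\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Z}{\mathbf{Z}}
\begin{document}

\title{The Lightest Baryons in $\mathcal N=1$ Superconformal Quiver Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D3-branes wrapped over holomorphic 3-cycles of a Sasaki--Einstein manifold $X_5$ are dual to chiral baryons. Supersymmetry does not say whether they are the lightest states of their baryon number. We study this question for all the manifolds $L^{a,b,c}$, which include $T^{1,1}$ and $Y^{p,q}$. An explicit calibration gives a sharp lower bound on the energy of every classical D3-brane in terms of its baryon number alone, and we find all cycles that saturate it. For the conifold the ground state with baryon number $n$ has $\Delta=3N|n|/4$, and for $|n|\geq2$ there are non-BPS branes degenerate with the BPS ones. In infinitely many other theories we prove that some sector has a non-BPS ground state. For $T^{1,1}/\Z_2$ we determine its dimension to within about five percent.
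\end{abstract}

\section{Introduction}

Soon after the AdS/CFT correspondence was formulated \cite{AdS}, Witten showed that operators whose dimensions grow as $N$ are described by wrapped branes \cite{Ed}. Gubser and Klebanov \cite{GK} applied this idea to the $SU(N)\times SU(N)$ theory dual to $AdS_5\times T^{1,1}$ \cite{KW}. A D3-brane at rest on a 3-cycle $\Sigma\subset X_5$ has
\begin{equation}\label{dim}
\Delta(\Sigma)=\frac{\pi N}{2}\,\frac{\Vol(\Sigma)}{\Vol(X_5)}\ .
\end{equation}
For a 3-sphere in $T^{1,1}$ they found $3N/4$, the dimension of the determinant of a bifundamental field. The match has since been extended to excited BPS baryons \cite{BHK,Beasley,BFZ}, to del Pezzo and general toric theories \cite{dP,BZ}, and to the superconformal index \cite{index}.

The unitarity bound that protects these results involves the R-charge. It gives no lower bound on $\Delta$ at fixed baryon number, which is the homology class of $\Sigma$. In \cite{GK} the sphere was called a minimum volume cycle because it solves the equations of motion. Evslin and Kuperstein \cite{EK} showed that the distinction matters. In $Y^{3,1}$, $Y^{4,1}$ and $Y^{5,1}$ they found numerically a non-holomorphic cycle smaller than the BPS cycles of its class. They obtained no lower bound on the volume. They proposed that in $Y^{p,p-1}$, including $Y^{1,0}=T^{1,1}$, the BPS cycle of unit charge is a true minimum. Lower bounds are known for the 2-cycles of $T^{1,1}$ and of its M-theory analogues \cite{ACR,KPT}, and the parallel question in Calabi--Yau manifolds is studied in \cite{CY}.

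In this paper we consider the manifolds $L^{a,b,c}$ \cite{CLPP,MS}. They have four toric 3-cycles $D_i$ with baryon numbers
\begin{equation}\label{weights}
(n_1,n_2,n_3,n_4)=(b,-c,a,-d),\qquad a+b=c+d,\qquad b\geq c\geq d\geq a>0 ,
\end{equation}
where each of $a,b$ is coprime to each of $c,d$. The space $Y^{p,q}$ \cite{GMSW} has $b=p+q$ and $c=d=p$, and $T^{1,1}$ has $a=b=c=d=1$. Let $\Delta_{\min}(n)$ be the least energy of any classical D3-brane configuration with baryon number $n$. Our main result is that in every $L^{a,b,c}$
\begin{equation}\label{main}
\Delta_{\min}(n)\ \geq\ \frac{|n|}{b}\,\Delta(D_1),
\qquad\text{with equality if and only if $b$ divides $n$.}
\end{equation}
Except in $T^{1,1}$, the only cycles that saturate the bound are the multiples of $D_1$. In $T^{1,1}$ we obtain $\Delta_{\min}(n)=3N|n|/4$ for all $n$ and list all the minimal cycles. The case $n=1$ proves the proposal of \cite{EK} for the conifold.

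We then turn to sectors where the bound is not saturated. In every $Y^{p,q}$ with $0<q\leq p/3$, and in every $L^{a,b,c}\neq T^{1,1}$ with $a\geq 3b/4$, we prove that the ground state with $n=b-c$ is lighter than any collection of BPS baryons and antibaryons. The same holds for a discrete baryon number in every smooth toric orbifold of $T^{1,1}$. If the orbifold group has even order, this ground state obeys
\begin{equation}\label{window}
\frac{3\sqrt3}{4}\,N\ \leq\ \Delta_{\min}\ \leq\ \Big(\frac34+\frac9{16}\ln3\Big)N ,
\end{equation}
that is, roughly $1.299\leq\Delta_{\min}/N\leq1.368$, while BPS constituents require $3/2$.

The statements about volumes are exact, and they allow singular and disconnected cycles (integral currents). As in \cite{GK}, their translation into dimensions uses the classical probe approximation. It holds at leading order in large $N$ and strong coupling, with $n$ fixed.

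\section{Three-cycles and Their Energies}

We first check that nothing is gained by letting a brane move, carry flux or extend into $AdS_5$. Use global coordinates with $-g_{00}=1+\rho^2$, in units of the AdS radius. Momenta and world volume fields add non-negative terms under the square root of the Born--Infeld Hamiltonian \cite{BT}. The energy of a brane with spatial world volume $S$ therefore obeys
\[
\Delta\ \geq\ \frac{\pi N}{2\Vol(X_5)}\int_S\Big(\sqrt{1+\rho^2}\;d\mathrm{vol}\mp\rho^4\,\mathrm{vol}_{S^3}\Big).
\]
Let $\zeta_A$ and $\zeta_X$ be the projections of the unit tangent 3-vector of $S$ on the two factors, so that $|\zeta_A|^2+|\zeta_X|^2\leq1$. The form $\rho^4\mathrm{vol}_{S^3}$ has norm $\rho$. Since $\sqrt{1+\rho^2}\geq\rho|\zeta_A|+|\zeta_X|$, the integral is at least the volume of the projection of $S$ to $X_5$. A static brane at $\rho=0$ gives equality. Thus $\Delta_{\min}(n)$ is the minimum of (\ref{dim}) over the homology class, and this minimum is attained \cite{Federer}.\footnote{The energy minimized by BPS branes in \cite{EK} is the charge of time translation combined with a Reeb rotation, which is $\Delta-\frac32R$. We minimize $\Delta$ itself.}

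The manifold $L^{a,b,c}$ is the quotient of $S^3\times S^3$, with coordinates
\[
(z_1,z_3)=(\sqrt x\,e^{i\phi_1},\sqrt{1-x}\,e^{i\phi_3}),\qquad
(z_2,z_4)=(\sqrt y\,e^{i\phi_2},\sqrt{1-y}\,e^{i\phi_4}),
\]
by the $U(1)$ under which $z_i$ has charge $n_i$. Its third homology is $\Z$. The transverse zero set of a function of charge $n$ has class $n$, and $D_i=\{z_i=0\}$.

To write the metric we choose $t_i\in(0,1)$ and $\kappa>0$ with
\begin{equation}\label{tdef}
t_1+t_2+t_3+t_4=1,\qquad t_i(1-t_i)=\kappa|n_i| .
\end{equation}
A solution exists. Indeed, let $t_1$ determine $\kappa$ and take the smaller root for the other $t_i$. The sum tends to $0$ as $t_1\to0$, and it exceeds $1$ for $t_1$ near $1$ because $a+c+d>b$. The conditions (\ref{weights}) now give
\[
t_1\geq t_2\geq t_4\geq t_3,\qquad t_1t_3=t_2t_4\equiv h .
\]
We use the abbreviations
\begin{align*}
\sigma&=t_1+t_3,&\ell&=t_1-t_3,&t&=t_1-\ell x,&\bar t&=\sigma-t,&f&=1-t,\\
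\sigma'&=t_2+t_4,&\ell'&=t_2-t_4,&s&=t_2-\ell'y,&\bar s&=\sigma'-s,&g&=1-s,
\end{align*}
together with
\[
D=1-s-t=\bar s+\bar t>0,\qquad F=x(1-x)f,\qquad G=y(1-y)g .
\]
The Sasaki--Einstein metric is
\begin{equation}\label{metric}
ds^2=\eta^2+\frac{D}{4F}\,dx^2+\frac FD\,\eta_x^2+\frac{D}{4G}\,dy^2+\frac GD\,\eta_y^2 ,
\end{equation}
where
\begin{align*}
\eta={}&x\Big(1-\frac{s}{1-t_1}\Big)d\phi_1+(1-x)\Big(1-\frac{s}{1-t_3}\Big)d\phi_3\\
&+y\Big(1-\frac{t}{1-t_2}\Big)d\phi_2+(1-y)\Big(1-\frac{t}{1-t_4}\Big)d\phi_4 ,
\end{align*}
and $\eta_x,\eta_y$ are obtained by differentiating the coefficients of $\eta$.

This is the metric of \cite{CLPP} in the orthotoric form of \cite{MS}. The orthotoric coordinates are $f$ and $s$, in which $\eta$ is symmetric and of degree one in each. The two cubics are
\begin{equation}\label{cubic}
\ell^2F=-\Pi(f),\qquad \ell'^2G=\Pi(s)-h,\qquad \Pi(\xi)=\xi(\xi-1+t_1)(\xi-1+t_3).
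\end{equation}
The advantage of (\ref{metric}) is that it stays regular at $\ell'=0$, where it describes $Y^{p,q}$, and at $t_i=1/4$, where it describes $T^{1,1}$. It is symmetric under $x\to1-x$ with $1\leftrightarrow3$, and under $(x,1,3)\leftrightarrow(y,2,4)$.

Each of the forms $\vartheta_i=d\phi_i/(\kappa n_i)$ takes the same value on the generator of the $U(1)$. Define
\begin{gather*}
\lambda=x\vartheta_1+(1-x)\vartheta_3,\qquad \lambda'=y\vartheta_2+(1-y)\vartheta_4,\\
w=\lambda-\lambda',\qquad u=\vartheta_1-\vartheta_3,\qquad v=\vartheta_2-\vartheta_4 .
\end{gather*}
Then $w,u,v$ are a basis of angular forms on the quotient. Substituting $\vartheta_1=\lambda+(1-x)u$, $\vartheta_3=\lambda-xu$, and similarly for $\vartheta_2,\vartheta_4$, we find
\begin{equation}\label{frame}
\begin{aligned}
\eta&=(\bar s\bar t+h)\,w+\ell x(1-x)\bar s\,u-\ell'y(1-y)\bar t\,v,\\
\eta_x&=\ell\bar s\,w+(t\bar s+h)\,u-\ell\ell'y(1-y)\,v,\\
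\eta_y&=\ell'\bar t\,w+\ell\ell'x(1-x)\,u-(s\bar t+h)\,v .
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{det}
\eta\wedge\eta_x\wedge\eta_y=-h^2D\;w\wedge u\wedge v .
\end{equation}
To see this, note that $w\wedge u\wedge v$ is independent of $x$ and $y$. Since $\eta\wedge\eta_x$ does not depend on $x$, the left side is affine in $x$, and likewise in $y$. It suffices to check the four corners of the square. There (\ref{frame}) is triangular and $t\bar t=s\bar s=h$, so its determinant is $-(\bar s\bar t+h)\,stD^2=-h^2D$.

The volume form is thus $\frac14h^2D\,dx\wedge dy\wedge w\wedge u\wedge v$, up to orientation. The average of $D$ over the square is $1/2$. Writing $C$ for the absolute value of the integral of $w\wedge u\wedge v$ over the angular 3-torus, we obtain $\Vol(X_5)=h^2C/8$.

On $D_1$ we have $x=0$ and $\bar t=t_3$, and (\ref{frame}) gives the volume form
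\begin{equation}\label{volD}
\tfrac12\,\eta\wedge dy\wedge\eta_y=\frac{h^2}{2t_1}\;dy\wedge w\wedge v .
\end{equation}
At $x=0$ the angle $\phi_1$ appears only in $u$. Hence $w\wedge v$ integrates to $Ct_1(1-t_1)/2\pi$ over the remaining 2-torus. Using (\ref{dim}) and the symmetries of the metric,
\begin{equation}\label{elem}
\Delta(D_i)=N(1-t_i).
\end{equation}
These are the known dimensions of the elementary baryons of the $L^{a,b,c}$ quivers \cite{Labc}, and $t_i=1/4$ gives the $3N/4$ of \cite{GK}.

\section{A Calibration and the Lightest Baryons}

To prove (\ref{main}) we need a calibration \cite{HL}. This is a closed 3-form whose comass, the largest value it takes on a unit 3-plane, is at most one. It must also restrict to the volume form on $D_1$. The harmonic 3-form is an obvious candidate, but its norm is proportional to $D^{-2}$ \cite{HEK,MS}. For generic $L^{a,b,c}$ this is maximal only on a circle. We use instead
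\begin{equation}\label{Phi}
\Phi=\frac{h^2}{2t_1}\,(\lambda'-\lambda)\wedge d(\lambda+\lambda')
=-\frac{h^2}{2t_1}\,w\wedge(dx\wedge u+dy\wedge v).
\end{equation}
The forms $\lambda$ and $\lambda'$ are smooth and invariant on the two 3-spheres, and both take the same constant value on the $U(1)$ generator. So $\Phi$ is smooth on the quotient. It is closed because $d\lambda\wedge d\lambda$ and $d\lambda'\wedge d\lambda'$ are 4-forms on 3-spheres. By (\ref{volD}) it is the volume form on $D_1$.

It remains to bound the comass. By continuity we may work at $0<x,y<1$. Let $\partial_w,\partial_u,\partial_v$ be the angular vectors dual to $w,u,v$. By (\ref{det}) the Hodge dual of $\Phi$ is, up to sign, the bivector
\[
\frac{2}{t_1D}\,(\partial_x\wedge\partial_u\pm\partial_y\wedge\partial_v).
\]
The comass of $\Phi$ is the largest singular value of this bivector. The vectors $\partial_x$ and $\partial_y$ are orthogonal to each other and to the angular directions. Hence the squared comass is $t_1^{-2}$ times the largest eigenvalue of the Gram matrix $M$ of $\partial_u/\sqrt{FD}$ and $\partial_v/\sqrt{GD}$.

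Put $P=\ell^2x(1-x)=t\bar t-h$ and $Q=\ell'^2y(1-y)=s\bar s-h$. The last two columns of (\ref{frame}) give
\begin{equation}\label{gram}
M_{11}=\frac{f(t\bar s+h)^2+P(\bar s^2D+Qg)}{fD^2},\qquad
|M_{12}|=\sqrt{\frac{PQ}{fg}}\;\frac{W}{D^2},
\end{equation}
where, using $f=s+D$ and $g=t+D$,
\[
W=\bar s\bar tD+f(t\bar s+h)+g(s\bar t+h)=\sigma\sigma'D+h(f+g).
\]
The entry $M_{22}$ follows from $M_{11}$ by the exchange $(x,1,3)\leftrightarrow(y,2,4)$, which leaves $W$ unchanged.

The key to the estimate is the identity
\begin{equation}\label{key}
M_{11}+\frac{PW}{fD^2}=t_1^2-\ell x\,K,\qquad
K=\frac{\sigma\,[\,f(\bar s+t_1)-\ell(1-x)s\,]}{fD}\ .
\end{equation}
It follows from three elementary relations,
\begin{align*}
t_1D-(t\bar s+h)&=\ell x\,(\bar s+t_1),\\
t_1D+(t\bar s+h)&=\sigma D+\ell(1-x)(\bar s+t_3),\\
\bar s^2D+Qg+W&=f(\bar s+t_1)(\bar s+t_3)+\sigma sD .
\end{align*}
The first two use $t_1-t=\bar t-t_3=\ell x$ and $t-t_3=\ell(1-x)$. For the third, write the left side as $\bar s(\sigma'D+st)+\sigma\sigma'D+hf$ and insert $\sigma'D=f\bar s+s\bar t$. Now multiply the first two relations together and by $f$, and subtract $P$ times the third. The terms containing $\bar s+t_3$ cancel, leaving $fD^2\ell xK$. This is (\ref{key}).

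Since $f>s$ and $t_1>\ell$, the function $K$ is continuous and strictly positive on the closed square. The exchanged identity gives $M_{22}+QW/(gD^2)\leq t_2^2$. For real $\alpha$ and $\beta$, (\ref{gram}) implies
\[
2|\alpha\beta M_{12}|\leq\alpha^2\frac{PW}{fD^2}+\beta^2\frac{QW}{gD^2}.
\]
Therefore $M\leq\mathrm{diag}(t_1^2-\ell xK,\ t_2^2)$, and
\begin{equation}\label{comass}
(\text{comass of }\Phi)^2\ \leq\ \max\Big(1-\frac{\ell xK}{t_1^2},\ \frac{t_2^2}{t_1^2}\Big)\ \leq\ 1 .
\end{equation}

Any cycle $\Sigma$ of class $n$ now satisfies
\[
\Vol(\Sigma)\geq\Big|\int_\Sigma\Phi\Big|=\frac{|n|}{b}\Vol(D_1),
\]
and the multiples of $D_1$ give equality. Suppose that $b>c$, so that $t_1>t_2$ and $\ell>0$. Then (\ref{comass}) is strictly less than one for $x>0$, and a cycle that saturates the bound is supported on $D_1$. Since $D_1$ is a connected 3-manifold, the cycle is an integer multiple of it by the constancy theorem \cite{Federer}. If $b=c$, coprimality forces $b=1$ and we are on $T^{1,1}$. This completes the proof of (\ref{main}).

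In the field theory, $D_1$ is the determinant of the bifundamental with the largest baryon number. Its powers are the ground states of their sectors. Adding copies of $D_1$ to a representative of each residue class mod $b$ shows that $\Delta_{\min}(n)/N-(1-t_1)|n|/b$ is bounded. So the ground state energy per unit charge at large $n$ is
\[
\lim_{n\to\infty}\frac{\Delta_{\min}(n)}{n}=\frac{N(1-t_1)}{b}\ .
\]
We also obtain an answer to the title question of \cite{EK}, in the following form. For $b>c$, a cycle all of whose multiples minimize volume must be a multiple of $D_1$, since its $b$-th multiple has to saturate (\ref{main}). For $Y^{p,q}$ we have $t_2=t_4$, and the solution of (\ref{tdef}) is
\begin{equation}\label{ypq}
t_1=r^2,\quad t_2=t_4=r(1-r),\quad t_3=(1-r)^2,\qquad \frac qp=\frac{2r-1}{1-r+r^2},
\end{equation}
with $\frac12\leq r<1$. The bound then reads $\Delta\geq N(1-r^2)|n|/(p+q)$.

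The conifold has many more ground states. Here $b=1$, so $\Delta_{\min}(n)=3N|n|/4$. The calibration reduces to
\[
\Phi=\eta\wedge(\omega_2-\omega_1),
\]
where $\omega_1$ and $\omega_2$ are the area forms of the two spheres in the base and $d\eta=2(\omega_1+\omega_2)$. We claim that the minimal cycles of class $n>0$ are exactly the zero sets, counted with multiplicity,
\begin{equation}\label{twisted}
\mathcal P(z_1,z_3;\bar z_2,\bar z_4)=0 ,
\end{equation}
where $\mathcal P\neq0$ is a polynomial of bidegree $(j,k)$ with $j+k=n$.

By Wirtinger's inequality, $\Phi$ equals one on a 3-plane precisely when the plane contains the Reeb direction and projects to a positively oriented complex line for the K\"ahler form $\omega_2-\omega_1$. The cycles (\ref{twisted}) have this property. They are homologous to $jD_1-kD_2$, which has class $j+k$.

Conversely, let $\Sigma$ be a minimal cycle of class $n>0$. It saturates (\ref{main}), so almost all its tangent planes have this property. Regard $\mathbf R\times T^{1,1}$ as a $\mathbf C^*$ bundle over $\mathbf P^1\times\mathbf P^1$, with holomorphic homogeneous coordinates $z_1,z_3,\bar z_2,\bar z_4$. For a suitable orientation of $\mathbf R$, the cycle $\mathbf R\times\Sigma$ has positively oriented complex tangent planes almost everywhere. By King's theorem \cite{King}, a boundaryless integral current of this kind is a sum of complex subvarieties with positive multiplicities. This divisor is invariant under $\mathbf R$ and hence under $\mathbf C^*$. It is therefore the preimage of a curve in $\mathbf P^1\times\mathbf P^1$, which proves the claim.

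For $n=1$ we recover only the spheres of \cite{GK}, dual to the determinants of $A$ and of $\overline B$. For $j,k>0$ we find a family $\mathbf P^{(j+1)(k+1)-1}$ of branes that are neither holomorphic nor antiholomorphic in the conifold. The simplest smooth one is $z_1\bar z_2+z_3\bar z_4=0$. It is non-BPS, yet its classical energy is exactly $3N/2$, the same as that of two chiral baryons.

\section{Stable Non-BPS Baryons}

When $b$ does not divide $n$, the ground state need not be made of BPS objects. A holomorphic brane is the zero set of a polynomial in the $z_i$. Its energy is at least $N\sum k_i(1-t_i)$ for any monomial $\prod z_i^{k_i}$ that the polynomial contains \cite{Beasley,BFZ}. The least energy of a collection of holomorphic and antiholomorphic branes is therefore
\begin{equation}\label{hol}
\Delta_{\rm hol}(n)=N\min\Big\{\sum_i|k_i|(1-t_i)\ :\ k_i\in\Z,\ \sum_ik_in_i=n\Big\}.
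\end{equation}
If $\Delta_{\min}(n)<\Delta_{\rm hol}(n)$, the ground state is non-BPS and cannot decay into baryons and antibaryons.

Consider the cycle
\begin{equation}\label{star}
\Sigma_*:\qquad z_1z_2=\bar z_3\bar z_4 .
\end{equation}
For fixed $(z_2,z_4)$ this is a nontrivial linear equation in $(z_1,\bar z_3)$, so $\Sigma_*$ is smooth and has class $b-c$. It lies over the diagonal $x+y=1$, at $\chi\equiv\sum\phi_i=0$. In $Y^{p,1}$ it is the test cycle of \cite{EK}, whose volume was evaluated numerically there. We will bound the volume analytically for all $L^{a,b,c}$.

We need the identity
\begin{equation}\label{dchi}
d\chi=3\eta+\frac{F'}{D}\,\eta_x+\frac{G'}{D}\,\eta_y ,
\end{equation}
where $F'=dF/dx$ and $G'=dG/dy$. Its $d\phi_1$ component reads
\[
(1-t_1-s)(3Dx+F')+x\ell'G'=(1-t_1)D .
\]
By (\ref{cubic}), $\ell F'=-\Pi'(f)$ and $\ell'G'=-\Pi'(s)$. The relation then follows by interpolating the quadratic $\Pi'$, whose leading coefficient is $3$, at $f$ and $s$, and evaluating at $1-t_1$, where $\Pi'=-\ell(1-t_1)$. The cases $\ell\ell'=0$ follow by continuity, and the other components by symmetry. Thus
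\[
|d\chi|^2=9+\frac{F'^2}{DF}+\frac{G'^2}{DG}\ .
\]

By (\ref{det}) the angular 3-torus has volume $h^2C\sqrt{FG}$. Its subtorus $\chi=0$ has area $|d\chi|/2\pi$ times this. The squared line element on the diagonal is $D(F+G)\,dx^2/(4FG)$. Substituting into (\ref{dim}), we find
\begin{equation}\label{Dstar}
\frac{\Delta(\Sigma_*)}{N}=\int_0^1dx\,\sqrt{(f+g)\Big(9Dx(1-x)+\frac{F'^2}{f}+\frac{G'^2}{g}\Big)}\ ,\qquad y=1-x .
\end{equation}

Now apply the Cauchy--Schwarz inequality to the two factors. On the diagonal $f$, $g$ and $D$ are affine, so $\int(f+g)=3/2$ and $\int9Dx(1-x)=3/4$. Since $F'=(1-2x)f+\ell x(1-x)$,
\[
\int\frac{F'^2}{f}=\frac13\int f+\ell^2\int\frac{x^2(1-x)^2}{f}\ \leq\ \frac13\int f+\frac{\ell^2}{30(1-t_1)} ,
\]
and similarly for $G$.

To combine these, put $r=t_1+t_2\geq\frac12$, in agreement with (\ref{ypq}). Then $t_3=\epsilon t_2$ and $t_4=\epsilon t_1$, with $\epsilon=(1-r)/r$. It follows that $\ell+\ell'=2r-1$, and $t_4\leq t_2$ gives $t_1\leq r^2$. We arrive at
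\begin{equation}\label{upper}
\frac{\Delta(\Sigma_*)^2}{N^2}\ \leq\ \frac{15}{8}+\frac{(2r-1)^2}{20(1-r^2)}\ .
\end{equation}
For $r\leq0.628$ the right side is less than $1.881$, while $(2-r)^2\geq1.372^2>1.882$. In this range $\Delta(\Sigma_*)<(2-r)N$.

We compare this with (\ref{hol}), assuming that $r\leq0.628$ and that $b-c$ is none of $0,a,c,d$. No single $\pm D_i$ then has charge $b-c$, and neither does $\pm D_1\pm D_1$. Every other pair has energy at least $(2-t_1-t_2)N$, which is attained by $D_1+D_2$. Three or more constituents cost at least $3(1-r^2)N>1.8N$. Therefore
\begin{equation}\label{nonBPS}
\Delta_{\min}(b-c)\ \leq\ \Delta(\Sigma_*)\ <\ (2-r)N\ =\ \Delta_{\rm hol}(b-c).
\end{equation}

The two families in the Introduction satisfy these assumptions. For $Y^{p,q}$, the ratio $q/p$ in (\ref{ypq}) increases with $r$. So $0<q\leq p/3$ gives $r\leq(7-\sqrt{33})/2<0.628$, and $b-c=q$ differs from $0$, $p-q$ and $p$. For $L^{a,b,c}\neq T^{1,1}$ with $a\geq3b/4$, we have $0<b-c<a$. Using $t_2\leq r/2$,
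\[
\frac34\leq\frac ac=\epsilon\,\frac{1-\epsilon t_2}{1-t_2}\leq\frac{1-r^2}{r(2-r)},
\]
so that $r\leq\sqrt{13}-3<0.628$.

\section{Discrete Baryon Number}

In orbifolds of the conifold we can also bound a non-BPS dimension closely from below. Let $\Gamma\neq1$ be a finite subgroup of the torus that acts freely on $T^{1,1}$ and preserves $\chi$, the phase of the holomorphic 3-form. The simplest example is $\Z_2$, which gives the $F_0$ quiver \cite{MP}. Torsion in $H_3$ is a discrete baryon number \cite{GRW}. Since (\ref{dim}) involves a ratio of volumes, $\Delta$ may be computed on any cover.

The group acts on the circle $z_3=z_4=0$ through the character of $z_1z_2$. The action is free, so this character is faithful. Both sides of (\ref{star}) transform with it. Hence $\Sigma_*/\Gamma$ is Poincar\'e dual to the first Chern class of a nontrivial flat line bundle. As $b_1=0$, this is a nonzero torsion class $\tau$.

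A collection of holomorphic and antiholomorphic branes in the class $\tau$ is nonempty and lifts to a cycle of zero charge on $T^{1,1}$. By (\ref{hol}) its energy is a sum of at least two units of $3N/4$. On the other hand, (\ref{Dstar}) with $t_i=1/4$ gives
\begin{equation}\label{log}
\frac{\Delta(\Sigma_*)}{N}=\frac32\int_0^1\sqrt{1-x(1-x)}\;dx=\frac34+\frac9{16}\ln3<\frac32\ .
\end{equation}
So for every such $\Gamma$ the ground state in the class $\tau$ is non-BPS, and we have the upper bound in (\ref{window}).

For the lower bound we use a slicing argument, in the spirit of the integral geometric proof that linear subspaces minimize volume in real projective space \cite{Berger}. Suppose that $|\Gamma|$ is even. All four characters $z_1z_2$, $z_2z_3$, $z_3z_4$, $z_4z_1$ are faithful by the argument above, so the element of order two reverses each of them. Lift a cycle of class $\tau$ to a cycle $\Sigma$ in $T^{1,1}/\Z_2$.

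This space fibers over either of the two spheres. The fiber is $\mathbf{RP}^3=SO(3)$, with metric $\frac16(\sigma_1^2+\sigma_2^2)+\frac19\sigma_3^2$ in terms of the usual invariant forms. The flat bundle dual to $\Sigma$ is nontrivial on each fiber. Thus almost every fiber meets $\Sigma$ in a 1-cycle that is nonzero in $H_1(\mathbf{RP}^3)=\Z_2$. In the round metric $\sum\sigma_i^2$ such a cycle has length at least $2\pi$. Integrating over the unit sphere, the coarea formula gives
\begin{equation}\label{coarea}
\int_\Sigma J_1\geq8\pi^2,\qquad\int_\Sigma J_2\geq8\pi^2 .
\end{equation}
Here $J_k$ is the Jacobian of the $k$-th projection on $\Sigma$, multiplied by the round length of the unit tangent to the slice.

Choose an orthonormal frame with $e_1,e_2$ horizontal along the first sphere, $e_3,e_4$ horizontal along the second, and $e_5$ the Reeb vector. If $\nu$ is the unit normal bivector of $\Sigma$, then
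\[
J_1=6\sqrt{6(\nu_{35}^2+\nu_{45}^2)+9\nu_{34}^2},\qquad
J_2=6\sqrt{6(\nu_{15}^2+\nu_{25}^2)+9\nu_{12}^2}.
\]
We can write $\nu=(\cos\theta\,e_5+\sin\theta\,U)\wedge V$, with $U$ and $V$ horizontal and orthonormal. Let $U_k$ and $V_k$ be their parts along the $k$-th sphere. Then
\[
J_1\leq6|V_2|\sqrt{6\cos^2\theta+9\sin^2\theta\,|U_2|^2},
\]
and similarly for $J_2$. The Cauchy--Schwarz inequality gives
\[
J_1+J_2\leq6\sqrt{12\cos^2\theta+9\sin^2\theta}\leq12\sqrt3 .
\]
Combining this with (\ref{coarea}), we find $\Vol(\Sigma)\geq4\pi^2/(3\sqrt3)$. Since $\Vol(T^{1,1}/\Z_2)=8\pi^3/27$, equation (\ref{dim}) yields $\Delta\geq3\sqrt3N/4$. This completes the proof of (\ref{window}).

\section{Conclusions}

The value $3N/4$ found in \cite{GK} is more than the dimension of a particular chiral operator. It is the exact minimum of the classical energy per unit baryon number, over all D3-brane configurations on $AdS_5\times T^{1,1}$. The calibration (\ref{Phi}) gives the corresponding minimum, $N(1-t_1)/b$, in every $L^{a,b,c}$ theory, and it identifies all cycles that attain it. Such ratios of dimension to charge are the quantities that enter weak gravity bounds in AdS \cite{WGC}.

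The ground states are not always supersymmetric. The conifold has non-BPS branes degenerate with the BPS ones, and infinitely many other theories have sectors whose ground state lies strictly below every collection of BPS constituents. These dimensions are not protected, so they are predictions for the strongly coupled gauge theory. Corrections beyond the probe approximation may lift the degeneracy of (\ref{twisted}), but the gaps in (\ref{nonBPS}) and (\ref{log}) are of order $N$.

We have not found the exact value of $\Delta_{\min}(n)$ when $b$ does not divide $n$. In particular, the proposal of \cite{EK} for $Y^{p,p-1}$ with $p\geq2$ remains open. Nor have we shown that $\Sigma_*$ is the minimal cycle in $T^{1,1}/\Z_2$. If it is, the upper bound in (\ref{window}) is the exact leading dimension of a non-BPS operator.

\begin{thebibliography}{99}
\bibitem{AdS} J. Maldacena, hep-th/9711200; S. Gubser, I. Klebanov and A. Polyakov, hep-th/9802109; E. Witten, hep-th/9802150.
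\bibitem{Ed} E. Witten, ``Baryons and branes in anti de Sitter space,'' hep-th/9805112.
\bibitem{GK} S. Gubser and I. Klebanov, ``Baryons and domain walls in an $\mathcal N=1$ superconformal gauge theory,'' hep-th/9808075.
\bibitem{KW} I. Klebanov and E. Witten, hep-th/9807080.
\bibitem{BHK} D. Berenstein, C. Herzog and I. Klebanov, hep-th/0202150.
\bibitem{Beasley} C. Beasley, ``BPS branes from baryons,'' hep-th/0207125.
\bibitem{BFZ} A. Butti, D. Forcella and A. Zaffaroni, hep-th/0611229.
\bibitem{dP} K. Intriligator and B. Wecht, hep-th/0305046; C. Herzog and J. McKernan, hep-th/0305048.
\bibitem{BZ} A. Butti and A. Zaffaroni, hep-th/0506232.
\bibitem{index} R. Arai, S. Fujiwara and Y. Imamura, arXiv:1911.10794; E. Deddo, S. Jayaprakash, J. Liu and L. Pando Zayas, arXiv:2610.40773.
\bibitem{EK} J. Evslin and S. Kuperstein, ``Which BPS baryons minimize volume?,'' arXiv:0809.4594.
\bibitem{ACR} D. Are\'an, D. Crooks and A. Ramallo, hep-th/0408210.
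\bibitem{KPT} I. Klebanov, S. Pufu and T. Tesileanu, arXiv:1004.0413.
\bibitem{CY} M. Demirtas, C. Long, L. McAllister and M. Stillman, arXiv:1906.08262; C. Long, A. Sheshmani, C. Vafa and S.-T. Yau, arXiv:2104.06420.
\bibitem{CLPP} M. Cveti\v c, H. L\"u, D. Page and C. Pope, hep-th/0504225.
\bibitem{MS} D. Martelli and J. Sparks, ``Toric Sasaki--Einstein metrics on $S^2\times S^3$,'' hep-th/0505027.
\bibitem{GMSW} J. Gauntlett, D. Martelli, J. Sparks and D. Waldram, hep-th/0403002.
\bibitem{BT} E. Bergshoeff and P. Townsend, hep-th/9804011.
\bibitem{Federer} H. Federer, {\it Geometric Measure Theory}, Springer, 1969.
\bibitem{Labc} S. Benvenuti and M. Kruczenski, hep-th/0505206; S. Franco, A. Hanany, D. Martelli, J. Sparks, D. Vegh and B. Wecht, hep-th/0505211; A. Butti, D. Forcella and A. Zaffaroni, hep-th/0505220.
\bibitem{HL} R. Harvey and H. B. Lawson, Acta Math. 148 (1982) 47.
\bibitem{HEK} C. Herzog, Q. Ejaz and I. Klebanov, hep-th/0412193.
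\bibitem{King} J. King, ``The currents defined by analytic varieties,'' Acta Math. 127 (1971) 185.
\bibitem{MP} D. Morrison and M. R. Plesser, hep-th/9810201.
\bibitem{GRW} S. Gukov, M. Rangamani and E. Witten, hep-th/9811048.
\bibitem{Berger} M. Berger, ``Du c\^ot\'e de chez Pu,'' Ann. Sci. \'Ec. Norm. Sup. 5 (1972) 1.
\bibitem{WGC} Y. Nakayama and Y. Nomura, arXiv:1509.01647; S. Choi and B. Park, arXiv:2612.51186.
\end{thebibliography}

\end{document}
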